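# Configuration space integrals preserve the coproduct: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Cotta-Ramusino and Longoni showed that configuration space integration is a Hopf algebra map from graph cohomology to the cohomology of the space of long knots in $\mathbb R^n$, $n>3$. We give a short proof in which no integral is estimated. Linear algebra shows that the configurations with prescribed generic edge directions split exactly once two knots are far enough apart. Polarization in the volume form turns this bijection into the coproduct formula.

## 1. Introduction

Let $K$ be the space of long knots in $\mathbb R^n$, let $\mathcal L$ be the complex of graphs on a line, and put $\Sigma=S^{n-1}$. A *symmetric form* is a top form $\omega=f\mu$ on $\Sigma$ of integral $1$, where $\mu$ is the round volume form and $f$ is smooth and even. Each symmetric form defines an integration map $I_\omega\colon\mathcal L\to\Omega(K)$.

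**Theorem** (Cattaneo, Cotta-Ramusino and Longoni [4, Theorem 6.3]). *For every $n>3$ and every symmetric form $\omega$, the map $I_\omega$ is a chain map and induces a homomorphism of Hopf algebras $H(\mathcal L)\to H(K)$.*

**Earlier work.** The difficulty lies in the coproduct. The only proof of the full statement that I know is the one in [4], which extends an argument of Altschuler and Freidel [1] for $n=3$. It moves two families of knots apart and takes the limit of the integrals. This requires:

- a decay estimate for singular integrals over the internal vertices;
- a decomposition of the configuration space, with a case analysis of how components overlap;
- an exchange of the limit with integration over noncompact domains.

These steps need more work than is printed. The proof of [4, Lemma 6.4] takes certain functions to be both bounded near collisions and homogeneous of negative degree, which is possible only if they vanish. Also, pointwise decay alone does not justify the exchange.

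Koytcheff [5] proved a connected sum formula for classes defined by a Pontryagin–Thom construction, but those classes are not identified there with the classes of graph cocycles. The product, which is the easy part, is treated for long links in [7].

**What is new.** We still move the knots apart, but replace all three steps by two elementary lemmas.

1. Prescribing edge directions is a *linear* condition. For generic directions it bounds the diameter of each component in terms of the distance from the knot to the axis alone (Lemma 1).
2. The period of a graph cocycle is homology invariant for *every* symmetric form. Polarizing in the form shows that the symmetrized count of configurations is invariant almost everywhere (Lemma 2). No uniformity in the directions is therefore needed.

Lemma 1 also disposes of the faces at infinity. The argument treats all graphs and all $n>3$ together, and uses no lemma of [4].

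Reading these integrals as counts is an established idea; see [10, 9, 8] and, for $n>3$, [6]. Averaging over edge labels appears in Poirier [9], and Step 1 of Lemma 1 is a version of his Lemma 2.11. The dimension count is of the kind used by Bott and Taubes [2]. The vector space in Step 2 is the space of parallel redrawings from rigidity theory [11].

## 2. Definitions and standard input

We recall the objects of [4]. Throughout, $n>3$ and coefficients are real.

**Knots.** Let $\mathbf u$ be the first basis vector, and call $\mathbb R\mathbf u$ the *axis*. A long knot is an embedding $\gamma\colon\mathbb R\to\mathbb R^n$ whose *support*, the closure of $\{s:\gamma(s)\ne s\mathbf u\}$, is compact. We say that $\gamma$ has *size* $\le r$ if its support lies in $(-r,r)$ and $|\gamma(s)|\le r$ for $|s|\le r$.

A *family* is a smooth map to $K$ from a simplex or a product of simplices. Its knots have bounded size. As in [4], cohomology classes are determined by their periods over smooth cycles.

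The product $m\colon K\times K\to K$ compresses two knots into the negative and positive half-spaces and joins them. The compressions apply fixed increasing diffeomorphisms $\mathbb R\to\mathbb R_\mp$ to the parameter and to the first coordinate. The Hopf algebra $H(K)$ has the wedge product and the coproduct $m^*$. Its counit is restriction to the straight knot.

**Graphs.** A graph $\Gamma$ has $e$ edges, $q$ *external* vertices ordered along a line, and $t$ *internal* vertices. We do not count arcs of the line as edges, and *components* are taken with the line deleted. External vertices have valence $\ge1$ and internal vertices have valence $\ge3$. Loops occur only at external vertices, and every component contains an external vertex.

The vertices and the edges are numbered separately, and the edges are oriented. Renumbering acts by the Koszul sign, where external vertices, internal vertices and edges have degrees $1$, $n$ and $n-1$. Reversing an edge acts by $(-1)^n$. The space $\mathcal L$ is spanned by graphs subject to these rules, with graphs that have multiple edges set to zero. The differential $\delta$ is the signed sum of the contractions of arcs and of edges with an internal end.

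Put $\lambda=(n-1)\,e(\Gamma')\,q(\Gamma'')$. The product and coproduct are
$$
\Gamma'\bullet\Gamma''=(-1)^\lambda\sum_{\text{shuffles }\Gamma}\Gamma,
\qquad
\Delta\Gamma=\sum_{\text{cuts }\Gamma'|\Gamma''}(-1)^\lambda\,\Gamma'\otimes\Gamma''.
$$
A *shuffle* is the disjoint union of $\Gamma'$ and $\Gamma''$ with their external vertices interleaved. A *cut* divides the components of $\Gamma$ between two possibly empty graphs, with all external vertices of $\Gamma'$ preceding those of $\Gamma''$. In both formulas the labels of $\Gamma'$ come first. Cuts are nested, so one numbering of $\Gamma$ serves for all of them. The unit is the empty graph $\mathbf 1$, and the counit is the coefficient of $\mathbf 1$.

**Integrals.** Let $V$ be the vertex set of $\Gamma$. A *configuration* of $\Gamma$ on $\gamma$ is an injection $x\colon V\to\mathbb R^n$ that places the external vertices on $\gamma$ in their given order. Configurations form a manifold $C_\Gamma(\gamma)$ of dimension $nt+q$. For a family $B$, write $C_\Gamma(B)$ for the total space.

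The *Gauss map* $G\colon C_\Gamma(B)\to\Sigma^e$ records the direction of each edge from tail to head. For a loop it records the unit tangent to the knot, signed by the orientation of the loop. The form $I_\omega(\Gamma)$ is the fibre integral of $G^*\omega^{\times e}$. It has degree $|\Gamma|=(n-1)e-nt-q$, and
$$
\int_B I_\omega(\Gamma)=\int_{C_\Gamma(B)}G^*\omega^{\times e}\qquad\text{when }\dim B=|\Gamma|.
$$

We orient $C_\Gamma(B)$ by listing the vertices in decreasing order of labels, followed by $B$. This convention produces the signs of [4]. Since $n(n-1)$ is even,
$$
(n-1)\,e(\Gamma')\cdot\dim C_{\Gamma''}(\gamma)\equiv\lambda\pmod 2. \tag{1}
$$

**Standard input.** We use the following foundation of the theory, which is also the starting point of [4]. See [2] and [3, Theorem 4.4 and Appendix], and for long knots also [7, §4].

> **(S)** The space $C_\Gamma(B)$ has a compactification to a manifold with corners, to which $G$ extends smoothly. The codimension-one faces of its fibres are *collision faces*, where points collide in $\mathbb R^n$, and *faces at infinity*, where some points escape. For every symmetric $\omega$, the collision faces contribute exactly $I_\omega(\delta\Gamma)$ to Stokes' formula for $dI_\omega(\Gamma)$.

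The computation on collision faces is local, so it is the same for closed and long knots. Statement (S) involves neither $m$ nor $\Delta$.

## 3. Configurations with generic directions are small

Since $n>3$, we have $\frac32(n-1)>n$ and $\frac12(n-1)>1$. Hence, for nonnegative integers,
$$
2e\ge 3t+q>0\quad\Longrightarrow\quad (n-1)e>nt+q. \tag{2}
$$

An *overbraced figure* is a loopless multigraph with $e\ge1$ edges whose vertices are distinct points of $\mathbb R^n$, with $q$ on the axis and $t$ off it, such that $2e\ge3t+q$. Call $a\in\Sigma^N$ *generic* if no subtuple of $a$ is, up to signs and order, the list of edge directions of an overbraced figure.

Almost every $a$ is generic. Indeed, there are finitely many combinatorial types of overbraced figures with $e\le N$. The figures of one type form a manifold of dimension $nt+q$, so by (2) their directions fill a null subset of $\Sigma^e$.

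Subtuples of a generic tuple are generic. No entry of a generic tuple is $\pm\mathbf u$, because a segment of the axis is overbraced.

**Lemma 1.** *Let $\Gamma$ be a graph, let $a\in\Sigma^e$ be generic, and let $r>0$. There is a constant $M=M(\Gamma,a,r)$ with the following property. Let $\gamma$ be any long knot lying within distance $r$ of the axis, and let $x\in C_\Gamma(\gamma)$ satisfy $G(x)=a$. Then each component of $x$ has diameter at most $M$ and has an external vertex $\gamma(s)$ with $s$ in the support of $\gamma$.*

*Proof.* We may assume that $\Gamma$ is connected and that at least one such pair $(\gamma,x)$ exists.

*Step 1. At least three edges leave each nonempty set $A$ of internal vertices.*

Otherwise the number $e_A$ of edges inside $A$ satisfies
$$2e_A\ge3|A|-2=3(|A|-1)+1.$$
Translating $x(A)$ so that one of its points lies on the axis then gives an overbraced figure. This contradicts the genericity of $a$.

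*Step 2.* Let $W$ be the vector space of all maps $y\colon V\to\mathbb R^n$, injective or not, such that $y_v-y_w\in\mathbb Ra_j$ whenever the $j$th edge joins $v$ and $w$. Let $h(y)$ be the largest distance from the axis to a point $y_v$ with $v$ external. We claim that *if $y\in W$ and $h(y)=0$, then $y$ is constant.*

Suppose not. Form the figure with vertex set $y(V)$, keeping those edges of $\Gamma$ whose ends have distinct images. Each of its vertices has valence $\ge1$, because $\Gamma$ is connected. The preimage of a vertex off the axis consists of internal vertices, so such a vertex has valence $\ge3$ by Step 1. The figure is therefore overbraced, again contradicting genericity.

*Step 3.* Both $h$ and $y\mapsto\operatorname{diam}y(V)$ are seminorms on the finite-dimensional space $W$. By Step 2 the second vanishes wherever the first does. Hence
$$\operatorname{diam}y(V)\le c\,h(y)\qquad(y\in W),$$
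with $c$ depending only on $\Gamma$ and $a$. Every $x$ as in the statement lies in $W$ and has $h(x)\le r$, so we can take $M=cr$.

Finally, suppose that no external vertex of $x$ has its parameter in the support. Then $h(x)=0$, so $x$ is both constant and injective. Thus $\Gamma$ is a single vertex carrying a loop. That loop has direction $\pm\mathbf u$, which genericity excludes. ∎

In particular, on knots of size $\le r$, all configurations with directions $a$ lie in the ball of radius $r+M$ about the origin.

**Corollary.** *For every symmetric $\omega$, the map $I_\omega$ is a chain map.*

*Proof.* Take a family $B$ of dimension $|\Gamma|+1$. By (S), it suffices to show that $G^*\omega^{\times e}$ vanishes on each face at infinity over $B$. Such a face has the same dimension as $\Sigma^e$. If the form did not vanish, $G$ would restrict to a local diffeomorphism on an open piece of the face. That piece would contain a point $p$ with $G(p)$ generic.

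By the implicit function theorem, the level set of $G$ through $p$ is a curve transverse to the face. Along this curve the directions are fixed and generic while some vertex tends to infinity. This contradicts Lemma 1. ∎

## 4. Polarization

The next lemma takes the place of dominated convergence.

**Lemma 2.** *Let $D_1,D_2,\dots$ and $D$ be integrable functions on $\Sigma^N$, with $D_R\to D$ almost everywhere. Suppose that, for every symmetric $\omega$, the number $\int D_R\,\omega^{\times N}$ is independent of $R$. Then this number equals $\int D\,\omega^{\times N}$.*

*Proof.* Let a bar denote the average over all permutations and sign changes of the $N$ variables. Averaging does not change integrals against $\omega^{\times N}$. Fix $R$ and put $E=\overline{D_R}-\overline{D_1}$. For every positive smooth function $g$ on $\Sigma$,
$$\int E(a)\,g(a_1)\cdots g(a_N)\,\mu^{\times N}=0.$$
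Indeed, $E$ is even in each variable, so we may replace $g$ by its even part. After normalization this is the hypothesis.

Substitute $g=\tau_1g_1+\dots+\tau_Ng_N$, with positive smooth functions $g_i$ and numbers $\tau_i>0$. The coefficient of $\tau_1\cdots\tau_N$ gives
$$N!\int E(a)\,g_1(a_1)\cdots g_N(a_N)\,\mu^{\times N}=0.$$
These products span a dense subspace of $C(\Sigma^N)$, so $E=0$ almost everywhere. Therefore $\overline{D_1}=\lim_R\overline{D_R}=\overline D$ almost everywhere. Integrating this equality proves the lemma. ∎

## 5. Proof of the theorem

### Unit, counit and product

We have $I_\omega(\mathbf 1)=1$. By (2), $|\Gamma|>0$ for every other graph. So the unit and counit are preserved.

Up to a null set, $C_{\Gamma'}(\gamma)\times C_{\Gamma''}(\gamma)$ is the disjoint union of the spaces $C_\Gamma(\gamma)$ over all shuffles $\Gamma$. Apply Fubini's theorem. The integration over $C_{\Gamma''}(\gamma)$ moves past the integrand of $\Gamma'$, which by (1) costs the sign $(-1)^\lambda$. Hence
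$$I_\omega(\Gamma'\bullet\Gamma'')=I_\omega(\Gamma')\wedge I_\omega(\Gamma'').$$

### Coproduct

Let $\Psi=\sum c_\Gamma\Gamma$ be a cocycle whose graphs all have $|\Gamma|=k$. By the Künneth theorem, it suffices to prove
$$
\int_{m(Z_1\times Z_2)}I_\omega(\Psi)
=\sum_\Gamma c_\Gamma\sum_{\Gamma'|\Gamma''}(-1)^\lambda
\int_{Z_1}I_\omega(\Gamma')\int_{Z_2}I_\omega(\Gamma'') \tag{3}
$$
for all smooth cycles $Z_1,Z_2$ with $\dim Z_1+\dim Z_2=k$. An integral over a cycle of the wrong dimension is understood to be zero.

**Periods are average counts.** Let $B$ be a family of dimension $|\Gamma|$. Let $\nu(\Gamma,B;a)$ be the number of points of $G^{-1}(a)$ over the interior of $B$, each counted with the sign of $\det dG$. Extend $\nu$ linearly to chains $Z$, and set it to zero when $\dim Z\ne|\Gamma|$.

By (S), the form $G^*\mu^{\times e}$ is absolutely integrable. Sard's theorem and the change of variables formula therefore show that the count is finite almost everywhere and integrable, and that
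$$
\int_Z I_\omega(\Gamma)=\int_{\Sigma^e}\nu(\Gamma,Z;a)\,\omega^{\times e}. \tag{4}
$$

**Moving the knots apart.** Choose $r$ so that all knots in $Z_1$ and $Z_2$ have size $\le r$. For integers $R>r$, put
$$
m_R(\gamma_1,\gamma_2)(s)=
\begin{cases}
\gamma_1(s+R)-R\mathbf u,& s\le0,\\
\gamma_2(s-R)+R\mathbf u,& s\ge0,
\end{cases}
\qquad Z^R=m_R(Z_1\times Z_2).
$$
Both $m$ and $m_R$ insert the two knots into the axis by applying increasing embeddings $\varphi_1,\varphi_2\colon[-r,r]\to\mathbb R$, with $\varphi_1(r)<\varphi_2(-r)$, to the parameter and the first coordinate. Such pairs form a convex set, so $Z^R$ is homologous to $m(Z_1\times Z_2)$. The knots of $Z^R$ lie within distance $r$ of the axis, *whatever the value of $R$*.

**The counts split.** Let $\Gamma$ be a graph of $\Psi$. We claim that, for almost every $a\in\Sigma^e$ and all $R$ beyond a threshold depending on $a$,
$$
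\nu(\Gamma,Z^R;a)=\sum_{\Gamma'|\Gamma''}(-1)^\lambda\,\nu(\Gamma',Z_1;a')\,\nu(\Gamma'',Z_2;a''). \tag{5}
$$
Here $a=(a',a'')$ is divided according to the cut.

Discarding a null set, we may assume that $a$ is generic, that all the counts are finite, and that $a,a',a''$ are regular values of the countably many Gauss maps involved. Choose $M$ as in Lemma 1, valid for $\Gamma$ and for both parts of each cut. Let $R>r+M$.

Consider a configuration on $m_R(\gamma_1,\gamma_2)$ with directions $a$. By Lemma 1, each of its components lies in one of the two balls of radius $r+M$ centred at $\mp R\mathbf u$. These balls lie on opposite sides of the hyperplane $\mathbf u^\perp$, which the knot meets only at $s=0$. So they determine a cut $\Gamma'|\Gamma''$. Translating the balls to the origin gives configurations of $\Gamma'$ on $\gamma_1$ and of $\Gamma''$ on $\gamma_2$, with directions $a'$ and $a''$.

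Conversely, for any cut, any two such configurations lie in the ball of radius $r+M$ about the origin, again by Lemma 1. Their translates by $\mp R\mathbf u$ form a configuration of $\Gamma$ on $m_R(\gamma_1,\gamma_2)$. These constructions are mutually inverse. Near corresponding points, the Gauss map of $\Gamma$ is the product of the Gauss maps of $\Gamma'$ and $\Gamma''$.

If $|\Gamma'|\ne\dim Z_1$, then one of these two maps has a source of smaller dimension than its target. It does not attain its regular values, so the cut contributes nothing to either side of (5).

If $|\Gamma'|=\dim Z_1$, it remains to compare orientations. Write $F',F''$ for the fibres and $B_1,B_2$ for the simplices. The left side of (5) uses the order $(F'',F',B_1,B_2)$, and the product of counts uses $(F',B_1,F'',B_2)$. Since $\dim F'+\dim B_1=(n-1)e(\Gamma')$, these orientations differ by $(-1)^\lambda$, by (1). This proves (5).

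**Conclusion.** Let $N$ be the largest number of edges of a graph in $\Psi$. Regard a function on $\Sigma^e$ as a function of the first $e$ variables of $\Sigma^N$. Since $\int\omega=1$, this does not change the integrals in (4).

Multiply (5) by $c_\Gamma$ and sum over $\Gamma$. Call the resulting left side $D_R$ and the right side $D$. Both are integrable, the latter because $a'$ and $a''$ are disjoint sets of variables. By (5), $D_R\to D$ almost everywhere.

For every symmetric $\omega$, the form $I_\omega(\Psi)$ is closed by the Corollary. So (4) gives
$$
\int D_R\,\omega^{\times N}=\int_{Z^R}I_\omega(\Psi)=\int_{m(Z_1\times Z_2)}I_\omega(\Psi),
$$
which is independent of $R$. By Lemma 2 this number equals $\int D\,\omega^{\times N}$. By Fubini's theorem and (4), that is the right side of (3).

Thus $I_\omega$ induces a homomorphism of bialgebras. A bialgebra homomorphism between Hopf algebras commutes with the antipodes, so the theorem follows. ∎
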